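# Schur indices of general linear groups over principal ideal local rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak o$ be a compact discrete valuation ring of odd residue characteristic $p$, and let $\mathfrak o_k$ be its quotient of length $k$. We show that for every $k\ge2$, the Schur indices of the irreducible characters of the groups $\mathrm{GL}_n(\mathfrak o_k)$, as $n$ varies, are exactly the divisors of $p-1$. For fixed $n$ they also divide $\mathrm{lcm}(1,\dots,n)$. The associated division algebras split at every finite place not above $p$, and some of them are non-split at the real places. The bound $p-1$ and the splitting statement hold for the unit group of any finite ring of $p$-power order.

## 1 Introduction

### 1.1 Motivation and main results

Let $\mathfrak o$ be a compact discrete valuation ring with uniformizer $\varpi$ and residue field $\mathbb F_q$ of characteristic $p$, and put $\mathfrak o_k=\mathfrak o/\varpi^k\mathfrak o$. Every continuous irreducible representation of $\mathrm{GL}_n(\mathfrak o)$ factors through some $\mathrm{GL}_n(\mathfrak o_k)$. We ask whether such a representation can be written over the field of its character values, and if not, how large the obstruction can be.

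For $k=1$ the answer is classical. Zelevinsky [Ze], completing work of Ohmori [Oh], proved that every irreducible character of $\mathrm{GL}_n(\mathbb F_q)$ has Schur index $1$. In particular, every real-valued irreducible character is orthogonal. Turull [Tu] computed the Schur indices for $\mathrm{SL}_n(\mathbb F_q)$.

For $k\ge2$ there is no classification of the characters to start from. Nagornyi [Na] showed that classifying them for all $n$ is a wild problem, and Singla [Si] reduced the case $k=2$ to the centralizers in $\mathrm{GL}_n(\mathbb F_q)$. As far as we know, it was open whether Zelevinsky's theorem extends to $k\ge 2$ and, if it does not, which Schur indices occur. We settle both questions for odd $p$.

**Definition 1.1.** Let $\chi$ be an irreducible character of a finite group $G$. We write $D(\chi)$ for the endomorphism algebra of the irreducible $\mathbb QG$-module whose complexification contains $\chi$. It is a central division algebra over $\mathbb Q(\chi)$, and its index $m(\chi)$ is the *Schur index* of $\chi$.

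**Theorem 1.2.** *Assume that $p$ is odd.*

1. *For all $n,k$ and all $\chi\in\mathrm{Irr}(\mathrm{GL}_n(\mathfrak o_k))$, the algebra $D(\chi)$ splits at every finite place not above $p$, and*
$$m(\chi)\ \text{ divides }\ \gcd\big(p-1,\ \mathrm{lcm}(1,\dots,n)\big).$$
2. *If $k\ge2$ and $h\mid p-1$, then $\mathrm{GL}_{192h}(\mathfrak o_k)$ has an irreducible character of Schur index $h$.*
3. *If $k\ge2$, then $\mathrm{GL}_{384}(\mathfrak o_k)$ has an irreducible character with Frobenius–Schur indicator $-1$.*

We deduce this from two theorems on unit groups of finite rings.

**Theorem 1.3.** *Let $R$ be a finite ring whose order is a power of an odd prime $p$, and let $\chi\in\mathrm{Irr}(R^\times)$. Then $D(\chi)$ splits at every finite place not above $p$, the index $m(\chi)$ divides $p-1$, and $\chi$ is afforded by a representation over $\mathbb Q(\chi,\zeta_p)$.*

This applies, for example, to automorphism groups of finite abelian $p$-groups, to parabolic subgroups of $\mathrm{GL}_n(\mathbb F_q)$, and to the congruence quotients of unit groups of $\mathfrak o$-orders.

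**Theorem 1.4.** *Let $p$ be any prime and let $E$ be a finite-dimensional $\mathbb F_q$-algebra. There is an $n$ such that for every $\sigma\in\mathrm{Irr}(E^\times)$ there exists $\chi\in\mathrm{Irr}(\mathrm{GL}_n(\mathfrak o_2))$ with $D(\chi)\cong D(\sigma)$.*

**Remark 1.5.** We prove no upper bound for $p=2$. Theorem 1.4 shows that the indicator $-1$ occurs there too, since the quaternion group of order $8$ is the unit group of an $\mathbb F_2$-algebra. We have not tried to minimize the values of $n$ in Theorem 1.2.

Several ingredients have precedents. Inducing characters from unit groups of subalgebras goes back to Gutkin's conjecture; see Szegedy [Sz], Halasi [Hal] and Boyarchenko [Bo]. Our Lemma 4.3 is a version for finite rings of the commutator arguments in the last two papers. The division into an isotypic and a non-isotypic case, with the first handled by the vanishing of an $H^2$, is used for algebraic groups by Aizenbud and Avni [AA] and by Hadas [Had]. The realization of an algebra by a system of subspaces is due to Brenner [Br].

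### 1.2 Preliminaries and notation

- Rings have an identity, and subrings contain it. The Jacobson radical of $R$ is $J(R)$.
- $\zeta_N$ is a primitive $N$-th root of unity. For a finite field $\mathbb F$ of characteristic $p$ we put $\psi(x)=\zeta_p^{\mathrm{Tr}_{\mathbb F/\mathbb F_p}(x)}$.
- Representations are complex unless another field is named, and $[g,h]=ghg^{-1}h^{-1}$.
- A *$p$-pair* in a finite group $G$ is a pair $(P,\theta)$, where $P\le G$ is a $p$-subgroup and $\theta\in\mathrm{Irr}(P)$. The group $G$ acts on $p$-pairs by conjugation.

### 1.3 Structure of the paper

Section 2 gives a criterion for $D(\chi)$ to split away from $p$. Section 3 collects the character theory that we need. In Section 4 we verify the criterion for unit groups and prove Theorem 1.3. In Section 5 we prove Theorem 1.4 and find a small algebra with the required Schur indices. Section 6 contains the proof of Theorem 1.2.

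## 2 Schur indices

We use the following standard facts; see [Is, Chapter 10] and [Ya].

**Theorem 2.1.** *Let $\chi$ be an irreducible character of a finite group $G$.*

1. *The Schur index of $\chi$ over a field $L$ of characteristic zero divides the multiplicity of $\chi$ in any $LG$-module.*
2. *$m(\chi)$ is the least common multiple of the local indices of $D(\chi)$.*
3. *(Witt; see [Ya, Chapter 4].) At a place above an odd prime $p$, the local index divides $p-1$.*

We compute local indices by Galois descent. Let $L/K$ be a cyclic extension of degree $f$ in characteristic zero, with generator $\gamma$. Let $V$ be an absolutely irreducible $LG$-module whose character $\chi$ takes values in $K$. There is a $\gamma$-semilinear bijection $T:V\to V$ commuting with $G$, unique up to $L^\times$, and
$$T^f=c\in K^\times. \tag{2.1}$$
Up to inversion, the Brauer class of $\chi$ over $K$ is that of the cyclic algebra $(L/K,\gamma,c)$. If $K$ is a local field, its index is the order of $c$ in $K^\times/N_{L/K}(L^\times)$.

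**Lemma 2.2.** *Let $\chi\in\mathrm{Irr}(G)$ and let $(P,\theta)$ be a $p$-pair with $\langle\chi|_P,\theta\rangle=1$. Assume that $(P,\gamma\circ\theta)$ is conjugate to $(P,\theta)$ for every $\gamma\in\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q(\chi))$. Then $\chi$ is afforded over $\mathbb Q(\chi,\zeta_{|P|})$, and $D(\chi)$ splits at every finite place not above $p$.*

*Proof.* The character $\mathrm{Ind}_P^G\theta$ is afforded over $\mathbb Q(\zeta_{|P|})$ and contains $\chi$ once. So the first claim follows from Theorem 2.1(1).

Let $K$ be a non-archimedean completion of $\mathbb Q(\chi)$ of residue characteristic different from $p$. Then $L=K(\zeta_{|P|})$ is unramified over $K$. Take $V,\gamma,T,c$ as in (2.1), and let $W\subseteq V$ be the $\theta$-isotypic component. It is an absolutely irreducible $LP$-module, and $TW$ is the $(\gamma\circ\theta)$-isotypic component. By assumption there is $g\in N_G(P)$ with $gTW=W$.

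The map $gT$ normalizes the action of $P$, so it permutes the $P$-stable lattices in $W$. These lattices are all homothetic, because $|P|$ is prime to the residue characteristic. After rescaling $T$ we may therefore assume that $gT$ maps one of them onto itself. Then so does $(gT)^{f|G|}=c^{|G|}$, and hence $c$ is a unit. Units are norms in an unramified extension, so the local index is $1$. ∎

## 3 Representation theory and Clifford theory

**Theorem 3.1** (Clifford, Gallagher; [Is, 6.11 and 6.17]). *Let $N\trianglelefteq G$ and $\eta\in\mathrm{Irr}(N)$, with stabilizer $G_\eta$.*

1. *Induction is a bijection from the irreducible characters of $G_\eta$ over $\eta$ to those of $G$ over $\eta$.*
2. *If $\eta$ extends to a character $\hat\eta$ of $G$, then $\sigma\mapsto\hat\eta\sigma$ is a bijection from $\mathrm{Irr}(G/N)$ to the irreducible characters of $G$ over $\eta$.*

**Lemma 3.2.** *Let $p$ be odd and let $N$ be a normal $p$-subgroup of $G$ with $G/N\cong\prod_i\mathrm{GL}_{n_i}(\mathbb F_{q_i})$, where the $q_i$ are powers of $p$. Then every $G$-invariant $\eta\in\mathrm{Irr}(N)$ extends to $G$.*

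*Proof.* The obstruction is a class in $H^2(G/N,\mathbb C^\times)$. For a prime $r\ne p$, the character $\eta$ extends to the preimage of a Sylow $r$-subgroup of $G/N$, by coprimality [Is, 8.16]. So the class has $p$-power order, and it suffices to show that the Schur multiplier of $G/N$ has order prime to $p$.

The abelianization of $\mathrm{GL}_n(\mathbb F_q)$ has order $q-1$ for odd $q$. By the formula for the multiplier of a direct product, we may thus consider one factor. Restriction to a subgroup of index prime to $p$ is injective on the $p$-part of $H^2$. For odd $q$, the group $\mathrm{SL}_n(\mathbb F_q)$ has trivial multiplier unless $(n,q)=(2,9)$; see [St].

For $\mathrm{GL}_2(\mathbb F_9)$, restrict to the Sylow subgroup $U\cong\mathbb F_9$. The group $H^2(U,\mathbb C^\times)$ has order $3$, and $\mathrm{diag}(a,1)$ acts on it by $N_{\mathbb F_9/\mathbb F_3}(a)$. Hence no nonzero class is invariant, and the $3$-part vanishes in this case as well. ∎

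Let $U_n\le\mathrm{GL}_n(\mathbb F_q)$ be the upper unitriangular group. For $\Delta\subseteq\{1,\dots,n-1\}$, define a linear character of $U_n$ by
$$\psi_\Delta(u)=\psi\Big(\sum_{j\in\Delta}u_{j,j+1}\Big).$$
It is fixed by the automorphisms of $\mathbb F_q$. Each of its Galois conjugates is conjugate to it by a diagonal matrix.

**Theorem 3.3** ([Ze, §12]). *For every $\sigma\in\mathrm{Irr}(\mathrm{GL}_n(\mathbb F_q))$ there is a $\Delta$ with $\langle\sigma|_{U_n},\psi_\Delta\rangle=1$.*

## 4 Unit groups of finite rings

In this section $p$ is odd, $R$ is a finite ring of $p$-power order, and $J=J(R)$. The group
$$\Gamma(R)=\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)\times\mathrm{Aut}(R)$$
acts on characters of subgroups of $R^\times$ by $(\gamma,\alpha)\xi=\gamma\circ\xi\circ\alpha^{-1}$. We prove the following more precise form of Theorem 1.3.

**Theorem 4.1.** *For every $\chi\in\mathrm{Irr}(R^\times)$ there is a $p$-pair $(P,\theta)$ in $R^\times$ such that:*

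- (a) $\langle\chi|_P,\theta\rangle=1$;
- (b) *every element of $\Gamma(R)$ that fixes $\chi$ maps $(P,\theta)$ to an $R^\times$-conjugate pair;*
- (c) *$P$ contains every normal $p$-subgroup of $R^\times$ that acts by scalars in $\chi$;*
- (d) *the stabilizer of $(P,\theta)$ in $R^\times$ is the unit group of a subring containing the centre of $R$.*

**Sketch of the proof.** We attach to $\chi$ a canonical ideal $I\subseteq J$ such that $1+I$ acts through an abelian group. If this action is scalar, then $\chi$ is isotypic on $1+J$, and Theorem 3.3 gives the pair. Otherwise $\chi$ is induced from the stabilizer of a linear character of $1+I$. That stabilizer is the unit group of a smaller ring, so induction applies. The automorphisms in (b), and condition (c), are there to make the induction work.

### 4.1 Some lemmas

**Lemma 4.2.** *Let $I\subseteq J$ be a two-sided ideal and let $\lambda$ be a linear character of $1+I$. Then*
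$$R_\lambda=\{r\in R:\ \lambda(1+ry)=\lambda(1+yr)\text{ for all }y\in I\}$$
*is a subring containing the centre of $R$, and $R_\lambda^\times$ is the stabilizer of $\lambda$ in $R^\times$. If $\lambda$ is $R^\times$-invariant, then $R_\lambda=R$.*

*Proof.* Clearly $R_\lambda$ contains the centre. Let $r,s\in R_\lambda$ and $y\in I$. Then
$$\lambda(1+rsy)=\lambda(1+syr)=\lambda(1+yrs),$$
so $rs\in R_\lambda$. Put $y'=y(1+ry)^{-1}=(1+yr)^{-1}y\in I$. We have
$$1+(r+s)y=(1+sy')(1+ry),\qquad 1+y(r+s)=(1+yr)(1+y's).$$
Applying $\lambda$ gives $r+s\in R_\lambda$. Since $R$ is finite, $R_\lambda$ is a subring and $R_\lambda^\times=R_\lambda\cap R^\times$. For a unit $r$ we have $1+ry=r(1+yr)r^{-1}$, so $r\in R_\lambda$ exactly when $r$ fixes $\lambda$.

For the last claim we check that $R$ is generated by its units. The subring they generate contains $J$, and its image in $R/J$ contains all units of $R/J$. Every element of $R/J$ is the product of a unit and an idempotent. An idempotent $e$ equals $(1-u)/2$ for the unit $u=1-2e$. ∎

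Let $\rho$ be an irreducible representation of $R^\times$ with character $\chi$. Let $m\ge2$ be least such that $\rho(1+J^m)$ consists of scalars, and put
$$I(\chi)=\{z\in J^{m-1}:\ \rho(1+z)\text{ commutes with }\rho(1+J^{m-1})\}.$$
By Schur's lemma, $m$ and $I(\chi)$ depend only on $\ker\rho$. So if $(\gamma,\alpha)\in\Gamma(R)$ fixes $\chi$, then $\alpha$ preserves $I(\chi)$.

**Lemma 4.3.** *The set $I=I(\chi)$ is a two-sided ideal, and $\rho(1+I)$ is abelian. If $\rho(1+I)$ consists of scalars, then $\rho|_{1+J}$ is isotypic.*

*Proof.* Let $\xi$ be the character by which $1+J^m$ acts. It is $R^\times$-invariant, so Lemma 4.2 gives
$$\xi(1+ry)=\xi(1+yr)\qquad(r\in R,\ y\in J^m). \tag{4.1}$$
For $x\in J$ and $z\in J^{m-1}$, put $b(x,z)=\xi([1+x,1+z])$. This is multiplicative in $1+x$ and in $1+z$, and it depends only on $z$ modulo $J^m$. We claim that
$$b(x,z)=\xi(1+xz)\,\xi(1+zx)^{-1}. \tag{4.2}$$
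Put $u=1+x$ and $w=z(1-z)^{-1}$. Then $wu\equiv z\pmod{J^m}$, and
$$1+uw=(1+xz)(1+w),\qquad 1+wu=(1+w)(1+zx).$$
Therefore
$$[u,1+wu]=(1+uw)(1+wu)^{-1}=(1+xz)(1+w)(1+zx)^{-1}(1+w)^{-1},$$
and (4.2) follows.

Suppose that $m\ge3$. For $x,x'\in J$ and $z\in J^{m-1}$, two applications of (4.1) give
$$\xi(1+xx'z)=\xi(1+x'zx)=\xi(1+zxx').$$
So $b(xx',z)=1$. The elements $1+xx'$ generate $1+J^2$, as one sees on the successive quotients $(1+J^i)/(1+J^{i+1})$. Since $J^{m-1}\subseteq J^2$, we get $I=J^{m-1}$. By the minimality of $m$, the group $\rho(1+I)$ is not scalar in this case.

Suppose that $m=2$. Then $I=\{z\in J: b(x,z)=1\text{ for all }x\in J\}$, which is an additive subgroup containing $J^2$. By (4.1) and (4.2),
$$b(x,zr)=b(rx,z),\qquad b(x,rz)=b(xr,z)\qquad(r\in R).$$
Hence $I$ is an ideal.

In both cases $\rho(1+I)$ is abelian by definition. Assume finally that it is scalar, so that $m=2$. If $z\in J\setminus I$, then $\rho(1+z)$ is conjugate in $\rho(1+J)$ to a nontrivial scalar multiple of itself. So the character of every irreducible constituent of $\rho|_{1+J}$ vanishes outside $1+I$. On $1+I$ these characters are proportional, so they are all equal. ∎

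### 4.2 The isotypic case

**Lemma 4.4.** *Theorem 4.1 holds if $\chi|_{1+J}$ is isotypic.*

*Proof.* Let $\eta$ be the irreducible constituent of $\chi|_{1+J}$, and write $R/J=\prod_i M_{n_i}(\mathbb F_{q_i})$. By Lemma 3.2 and Theorem 3.1(2), we have $\chi=\hat\eta\sigma$, where $\hat\eta$ extends $\eta$ and $\sigma=\bigotimes_i\sigma_i$ is an irreducible character of $(R/J)^\times$.

For each $i$, let $\Delta_i$ be the lexicographically first set with $\langle\sigma_i|_{U_{n_i}},\psi_{\Delta_i}\rangle=1$. It exists by Theorem 3.3. Let $P$ be the preimage in $R^\times$ of $U=\prod_iU_{n_i}$, and put
$$\Psi=\bigotimes_i\psi_{\Delta_i},\qquad\theta=\hat\eta|_P\cdot\Psi.$$
By Theorem 3.1(2), applied to $P$, the character $\theta$ is irreducible and $\langle\chi|_P,\theta\rangle=\langle\sigma|_U,\Psi\rangle=1$. This is (a). Since $P$ is a Sylow $p$-subgroup, (c) holds.

The normalizer of $P$ is the preimage of the upper triangular group. An element of it fixes $\theta$ exactly when it fixes $\Psi$. This means that in the $i$-th factor its diagonal entries in positions $j$ and $j+1$ agree for all $j\in\Delta_i$. The upper triangular matrices satisfying these equalities form a subring of $R/J$ containing the centre. Its preimage in $R$ gives (d).

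Let $(\gamma,\alpha)$ fix $\chi$. By the Skolem–Noether theorem, after composing $\alpha$ with an inner automorphism, we may assume that it acts on $R/J$ by permuting the factors and applying field isomorphisms to the entries. In particular $\alpha(P)=P$.

The element $(\gamma,\alpha)$ fixes $\eta$. So it maps $\hat\eta$ to $\hat\eta\epsilon$ for a linear character $\epsilon$ of $(R/J)^\times$, and it maps $\sigma$ to $\sigma\epsilon^{-1}$. The order of $\epsilon$ is prime to $p$, so $\epsilon|_U=1$. Thus $\hat\eta|_P$ is fixed. Moreover, if $\alpha$ maps the $i$-th factor to the $i'$-th, then $(\gamma,\alpha)$ maps $\sigma_i|_{U_{n_i}}$ to $\sigma_{i'}|_{U_{n_{i'}}}$.

Each $\psi_\Delta$ is mapped to a diagonal conjugate of the character $\psi_\Delta$ of the new factor. Hence $\psi_\Delta$ has the same multiplicity in $\sigma_i$ as in $\sigma_{i'}$, and $\Delta_i=\Delta_{i'}$. So $\Psi$ is mapped to a diagonal conjugate of itself, and (b) follows. ∎

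### 4.3 The non-isotypic case

*Proof of Theorem 4.1.* We use induction on $|R|$. By Lemmas 4.3 and 4.4, we may assume that $1+I$ does not act by scalars, where $I=I(\chi)$. Let $\lambda$ be an irreducible constituent of $\chi|_{1+I}$. It is linear and not $R^\times$-invariant, so $S=R_\lambda$ is a proper subring.

By Lemma 4.2 and Theorem 3.1(1), the $\lambda$-eigenspace affords an irreducible character $\chi_1$ of $S^\times$, and $\chi=\mathrm{Ind}_{S^\times}^{R^\times}\chi_1$. Take a pair $(P,\theta)$ for $\chi_1$. We show that it works for $\chi$.

The group $1+I$ is a normal $p$-subgroup of $S^\times$ acting by scalars in $\chi_1$. So $1+I\subseteq P$, and $\theta$ lies over $\lambda$. Every copy of $\theta$ in $\chi$ is therefore contained in the $\lambda$-eigenspace, which gives (a).

An element of $R^\times$ fixing $(P,\theta)$ fixes $\lambda$, so it lies in $S^\times$. Since the centre of $R$ is contained in the centre of $S$, this gives (d).

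A normal $p$-subgroup of $R^\times$ acting by scalars preserves the $\lambda$-eigenspace. It is then a normal subgroup of $S^\times$ acting by scalars in $\chi_1$, which gives (c).

Let $(\gamma,\alpha)$ fix $\chi$. It preserves $I$ and maps $\lambda$ to another constituent of $\chi|_{1+I}$. After composing $\alpha$ with an inner automorphism, we may assume that $(\gamma,\alpha)$ fixes $\lambda$. The ring $R_\lambda$ does not change when $\lambda$ is replaced by a Galois conjugate, so $\alpha(S)=S$. By Theorem 3.1(1), the element $(\gamma,\alpha|_S)\in\Gamma(S)$ fixes $\chi_1$. Now (b) follows from (b) for $\chi_1$. ∎

### 4.4 Proof of Theorem 1.3

By Theorem 4.1(a),(b) and Lemma 2.2, the algebra $D(\chi)$ splits at all finite places not above $p$. At places above $p$ its local index divides $p-1$, by Theorem 2.1(3). At infinite places it divides $2$, and hence $p-1$. So $m(\chi)\mid p-1$.

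By Lemma 2.2, $\chi$ is afforded over an extension of $\mathbb Q(\chi,\zeta_p)$ of $p$-power degree. Its Schur index over $\mathbb Q(\chi,\zeta_p)$ is thus a power of $p$ dividing $p-1$, so it equals $1$. ∎

## 5 Characters with prescribed Schur index

For finite groups $L$ and $G$, write $L\preceq G$ if for every $\sigma\in\mathrm{Irr}(L)$ there is $\chi\in\mathrm{Irr}(G)$ with $D(\chi)\cong D(\sigma)$. This relation is transitive. In Sections 5.1 and 5.2 the prime $p$ is arbitrary.

### 5.1 A Clifford correspondence over $\mathbb Q$

**Lemma 5.1.** *Let $N$ be an abelian normal subgroup of $G$, and let $\lambda\in\mathrm{Irr}(N)$ have order $p$. Let $H\le G$ and let $\phi:H\to L$ be a homomorphism. Assume that:*

1. *$\lambda$ and $\phi$ are trivial on $H\cap N$;*
2. *the $H$-orbit of $\lambda$ is $\{\lambda,\lambda^2,\dots,\lambda^{p-1}\}$;*
3. *$G_\lambda=H_\lambda N$ and $\phi(H_\lambda)=L$.*

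*Then $L\preceq G$.*

*Proof.* By (1) and (2), $H\ker\lambda$ is a subgroup of index $p$ in $HN$. Let $M$ be the kernel of the augmentation on $\mathbb Q[HN/H\ker\lambda]$. Extend $\phi$ to $HN$, trivially on $N$. For a representation $X$ of $L$, put
$$F(X)=\mathrm{Ind}_{HN}^G(M\otimes_{\mathbb Q}\phi^*X).$$
This functor is defined over $\mathbb Q$ and commutes with extension of scalars.

The restriction of $M\otimes\mathbb C$ to $N$ is $\lambda\oplus\dots\oplus\lambda^{p-1}$. So $M\otimes\mathbb C=\mathrm{Ind}_{G_\lambda}^{HN}\hat\lambda$ for a linear character $\hat\lambda$ extending $\lambda$. For complex $X$ we get
$$F(X)=\mathrm{Ind}_{G_\lambda}^G(\hat\lambda\otimes\phi^*X).$$
By (3) and Theorem 3.1(1), $F$ takes non-isomorphic irreducible complex representations to non-isomorphic irreducible ones. Hence it is fully faithful over $\mathbb C$, and therefore over $\mathbb Q$.

If $X$ is an irreducible $\mathbb QL$-module, then $\mathrm{End}_{\mathbb QG}F(X)\cong\mathrm{End}_{\mathbb QL}X$. This is a division algebra, so $F(X)$ is irreducible. ∎

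For subalgebras $A\subseteq\mathrm{End}_{\mathbb F_q}(V)$ and $B\subseteq\mathrm{End}_{\mathbb F_q}(V')$, put
$$\mathcal T(A,B)=\begin{pmatrix}A&\mathrm{Hom}(V',V)\\0&B\end{pmatrix}\subseteq\mathrm{End}(V\oplus V').$$

**Corollary 5.2.** *Let $f:V\to V'$ be a nonzero linear map and let $S=\{(a,b)\in A\times B: fa=bf\}$. Then $S^\times\preceq\mathcal T(A,B)^\times$.*

*Proof.* Take $N=1+\mathrm{Hom}(V',V)$ and $\lambda(1+y)=\psi(\mathrm{tr}(fy))$. The stabilizer of $\lambda$ is $S^\times N$. Apply Lemma 5.1 to $H=S^\times\times\{(c,1):c\in\mathbb F_p^\times\}$ and its projection onto $S^\times$. ∎

**Corollary 5.3.** *Let $Y=Y_1\supsetneq Y_2\supsetneq\dots\supsetneq Y_s\neq0$ be a flag of $\mathbb F_q$-spaces with $s\ge2$, and let $L\le\mathrm{GL}(Y)$ be its stabilizer. Then $L\preceq\mathrm{GL}_n(\mathfrak o_2)$ for $n=\sum_j\dim Y_j$.*

*Proof.* Identify $\mathbb F_q^n$ with the external direct sum $Y_1\oplus\dots\oplus Y_s$, using a basis adapted to the summands. Let $\beta$ kill the first summand and map the $j$-th into the $(j-1)$-th by inclusion. Then $\ker\beta^j$ is the sum of the first $j$ summands. Inside $\ker\beta=Y$ we have $\ker\beta\cap\mathrm{im}\,\beta^{j-1}=Y_j$.

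In $G=\mathrm{GL}_n(\mathfrak o_2)$, take $N=1+\varpi M_n(\mathfrak o_2)$ and $\lambda(1+\varpi y)=\psi(\mathrm{tr}(\beta\bar y))$, where a bar denotes reduction modulo $\varpi$. The group $G_\lambda$ is the preimage of the centralizer of $\beta$. Let $H$ consist of the block upper triangular $g\in G$ with $\bar g^{-1}\beta\bar g\in\mathbb F_p^\times\beta$, and put $\phi(g)=\bar g|_{\ker\beta}\in L$. We check the conditions of Lemma 5.1.

If $\bar y$ is block upper triangular, then $\beta\bar y$ has trace zero. This gives (1). For $c\in\mathbb F_p^\times$, the matrix acting by $c^j$ on the $j$-th summand conjugates $\beta$ to $c\beta$, and it lifts to $H$. This gives (2).

An invertible matrix commuting with $\beta$ preserves each $\ker\beta^j$, so it lifts to $H_\lambda$. Every element of $L$, acting simultaneously on all the summands, commutes with $\beta$. These two facts give (3). ∎

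### 5.2 Proof of Theorem 1.4

Let $e_1,\dots,e_d$ generate $E$ as an $\mathbb F_q$-algebra. In $V=E\oplus E$ consider the $r=d+3$ subspaces
$$E\oplus0,\qquad 0\oplus E,\qquad\{(x,xe):x\in E\}\quad(e=1,e_1,\dots,e_d).$$
A linear map preserves all of them exactly when it has the form $(a,a)$, with $a$ commuting with right multiplication by $E$. So these maps form an algebra isomorphic to $E$.

Let $V_1,\dots,V_r$ be the quotients of $V$ by these subspaces, and let $f:V\to\bigoplus_iV_i$ be the natural map. Corollary 5.2 gives
$$E^\times\preceq C^\times,\qquad C=\mathcal T\Big(\mathrm{End}(V),\ \prod_i\mathrm{End}(V_i)\Big).$$

Put $X=V\oplus V_1\oplus\dots\oplus V_r$. Let $A$ and $B$ be the algebras of endomorphisms of $X$ preserving, respectively, the flags
$$V\subset V\oplus V_1\subset V\oplus V_1\oplus V_2\subset\dots\subset X,$$
$$V\subset V\oplus V_r\subset V\oplus V_r\oplus V_{r-1}\subset\dots\subset X.$$
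Then $C=A\cap B$. Corollary 5.2, with $f=\mathrm{id}_X$, gives $C^\times\preceq\mathcal T(A,B)^\times$.

Finally, $\mathcal T(A,B)^\times$ is the stabilizer of a flag in $X\oplus X$. This flag consists of the first flag above in $X\oplus0$, followed by the spaces $X\oplus X'$ with $X'$ in the second flag. Corollary 5.3 completes the proof. ∎

**Remark 5.4.** If $d=2$ and $\dim E=2h$, the members of the last flag have dimensions $4h,6h,\dots,14h$ and $18h,20h,\dots,28h$. The proof then gives $n=192h$.

### 5.3 An algebra of dimension $2h$

Let $p$ be odd and $h\mid p-1$. Put
$$E_h=\mathbb F_{q^h}\oplus\mathbb F_{q^h}\tau,\qquad\tau^2=0,\qquad\tau x=x^q\tau.$$
This $\mathbb F_q$-algebra has dimension $2h$ and is generated by two elements.

**Lemma 5.5.** *The group $E_h^\times$ has an irreducible character of Schur index $h$. The group $E_2^\times$ has an irreducible character with Frobenius–Schur indicator $-1$.*

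*Proof.* We have $E_h^\times=(1+\mathbb F_{q^h}\tau)\rtimes\mathbb F_{q^h}^\times$, with
$$t(1+x\tau)t^{-1}=1+t^{1-q}x\tau.$$
Let $\omega$ be a character of $\mathbb F_q^\times$. Define a character of the abelian normal subgroup $A=\mathbb F_q^\times\times(1+\mathbb F_{q^h}\tau)$ by $\lambda(z(1+x\tau))=\omega(z)\psi(x)$. Its stabilizer is $A$, so $\sigma=\mathrm{Ind}_A^{E_h^\times}\lambda$ is irreducible. It is afforded over $L=\mathbb Q(\omega,\zeta_p)$.

By Hilbert's Theorem 90, an element of $\mathbb F_p^\times$ has the form $t^{q-1}$ exactly when it lies in the subgroup $\mu_h$ of order $h$. So the automorphisms of $L$ that take $\lambda$ to a conjugate character form the subgroup
$$\mu_h\subseteq\mathbb F_p^\times=\mathrm{Gal}(L/\mathbb Q(\omega)).$$
Thus $L$ is cyclic of degree $h$ over $K=\mathbb Q(\sigma)$.

Choose $t$ such that $t^{q-1}$ generates $\mu_h$, and put $z_0=t^h\in\mathbb F_q^\times$. Since $z_0^{(q-1)/h}=t^{q-1}$, the element $z_0$ has order $h$ modulo $h$-th powers.

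Choose the generator $\gamma$ of $\mathrm{Gal}(L/K)$ so that, with $T$ as in (2.1), the map $tT$ preserves the $\lambda$-eigenline. Rescale $T$ so that $tT$ fixes a nonzero vector of this line. Evaluating $(tT)^h=z_0T^h$ on that vector gives $c=\omega(z_0)^{-1}$.

Take $\omega$ faithful. At a place above $p$, the extension $L/K$ is totally and tamely ramified of degree $h$, with residue field $\mathbb F_q$. A unit is therefore a local norm exactly when its residue is an $h$-th power. The reduction of $\omega$ is an automorphism of $\mathbb F_q^\times$, so $c$ has order $h$ modulo local norms. Since $m(\sigma)$ divides $[L:K]=h$, we get $m(\sigma)=h$.

Now take $h=2$ and $\omega$ quadratic. Then $L=\mathbb Q(\zeta_p)$, the field $K$ is its maximal real subfield, and $c=-1$. So $\sigma$ is real-valued and is not afforded over $\mathbb R$. ∎

## 6 Main theorem

*Proof of Theorem 1.2.* By Theorem 1.4 and Remark 5.4, we have $E_h^\times\preceq\mathrm{GL}_{192h}(\mathfrak o_2)$. The latter group is a quotient of $\mathrm{GL}_{192h}(\mathfrak o_k)$ for all $k\ge2$. The algebra $D(\chi)$ determines both the Schur index and the Frobenius–Schur indicator of $\chi$. So (2) and (3) follow from Lemma 5.5.

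For (1), apply Theorem 1.3 to $R=M_n(\mathfrak o_k)$. It remains to show that $m(\chi)$ divides $\ell=\mathrm{lcm}(1,\dots,n)$. This is clear for $n=1$. For $n\ge2$ the number $\ell$ is even, so we only need to consider a completion $K$ of $\mathbb Q(\chi)$ at a place above $p$.

Take $(P,\theta)$ from Theorem 4.1. Since $p$ is odd, $L=K(\zeta_{|P|})$ is cyclic over $K$, say of degree $f$. Take $V,T,c$ as in (2.1). Let $W\subseteq V$ be the $\theta$-isotypic component; its dimension $\theta(1)$ is a power of $p$. By Theorem 4.1(b), there is $g\in R^\times$ normalizing $P$ with $gTW=W$. Then $g^f$ preserves $W$ and stabilizes $(P,\theta)$.

The determinant of the $f$-th power of a $\gamma$-semilinear bijection is a norm. Applying this to $gT|_W$ gives
$$c^{\theta(1)}\det(g^f|_W)\in N_{L/K}(L^\times). \tag{6.1}$$

Choose $e$ such that $s=g^{p^e}$ has order prime to $p$, and consider the commutative ring $C=\mathfrak o_k[s^f]\subseteq R$. By Theorem 4.1(d), the group $C^\times$ stabilizes $(P,\theta)$, so it preserves $W$.

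For each maximal ideal $\mathfrak m$ of $C$, the quotient $\mathfrak o_k^n/\mathfrak m\mathfrak o_k^n$ is a vector space over $C/\mathfrak m$. Its dimension $d_{\mathfrak m}$ is at most $n$, and is positive because $C$ acts faithfully. The element $s$ acts linearly on it, with some determinant $\delta_{\mathfrak m}$, and $s^f$ acts as a scalar. Hence
$$\delta_{\mathfrak m}^{\,f}=(s^f)^{d_{\mathfrak m}}\quad\text{in }C/\mathfrak m.$$

Reduction identifies the subgroup of elements of order prime to $p$ in $C^\times$ with $\prod_{\mathfrak m}(C/\mathfrak m)^\times$. Let $z$ be the element of this subgroup with residues $\delta_{\mathfrak m}^{\ell/d_{\mathfrak m}}$. Then $z^f=s^{f\ell}$.

The element $z$ commutes with $g$, and hence with $gT$. So $\det(z|_W)$ is fixed by $\gamma$ and lies in $K$. It follows that
$$\det(g^f|_W)^{p^e\ell}=\det(z|_W)^f$$
is a norm. By (6.1), so is $c^{\theta(1)p^e\ell}$.

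The local index at $K$ therefore divides a power of $p$ times $\ell$. It also divides $p-1$, so it divides $\ell$. ∎

## References

[AA] A. Aizenbud and N. Avni, *Bounds on multiplicities of symmetric pairs of finite groups*, Forum Math. Sigma 12 (2024).

[Bo] M. Boyarchenko, *Representations of unipotent groups over local fields and Gutkin's conjecture*, Math. Res. Lett. 18 (2011).

[Br] S. Brenner, *Endomorphism algebras of vector spaces with distinguished sets of subspaces*, J. Algebra 6 (1967).

[Had] I. Hadas, *Spectral equivalence of smooth group schemes over principal ideal local rings*, arXiv preprint, 2022.

[Hal] Z. Halasi, *On the characters and commutators of finite algebra groups*, J. Algebra 275 (2004).

[Is] I. M. Isaacs, *Character Theory of Finite Groups*, Academic Press, 1976.

[Na] S. V. Nagornyi, *Complex representations of the general linear group of degree three modulo a power of a prime*, Zap. Nauchn. Sem. LOMI 75 (1978).

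[Oh] Z. Ohmori, *On the Schur indices of GL(n,q) and SL(2n+1,q)*, J. Math. Soc. Japan 29 (1977).

[Si] P. Singla, *On representations of general linear groups over principal ideal local rings of length two*, J. Algebra 324 (2010).

[St] R. Steinberg, *Generators, relations and coverings of algebraic groups, II*, J. Algebra 71 (1981).

[Sz] B. Szegedy, *On the characters of the group of upper-triangular matrices*, J. Algebra 186 (1996).

[Tu] A. Turull, *The Schur indices of the irreducible characters of the special linear groups*, J. Algebra 235 (2001).

[Ya] T. Yamada, *The Schur Subgroup of the Brauer Group*, Lecture Notes in Math. 397, Springer, 1974.

[Ze] A. V. Zelevinsky, *Representations of Finite Classical Groups: A Hopf Algebra Approach*, Lecture Notes in Math. 869, Springer, 1981.
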